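# Real Rel and tremors of torus covers: recurrence in every genus and orbit closures of fractional dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ospina characterized real Rel recurrence for tremors of two identical tori glued along a horizontal slit. We prove his criterion for all tremors of all torus covers branched over two points, in every degree and genus, and show that it fails for three branch points. In genus two we compute the Hausdorff dimension of the resulting orbit closures. Every value in $[2,3]$ occurs. We also prove a non-recurrence criterion for arbitrary closed Rel-invariant loci.

## 1. Introduction

For a translation surface $M$, let $\operatorname{Inv}(M)$ be the space of bounded measurable real functions invariant under the horizontal flow. Let $\operatorname{Inv}_0(M)$ be the subspace of functions of mean zero. For $f\in\operatorname{Inv}(M)$, the *tremor* $\operatorname{trem}_fM$ is the surface defined by the closed forms $(dx+f\,dy,\ dy)$; see [CSW]. A constant $f=s$ gives the horocycle image $u_sM$.

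A surface $N$ is *recurrent* if $\operatorname{Rel}_{t_j}N\to N$ for some $t_j\to+\infty$. It is *divergent* if $\operatorname{Rel}_tN$ eventually leaves every compact set.

Throughout, $T=\mathbb R^2/\Lambda$ is a torus with no horizontal closed geodesic. Its *slope* $\alpha$ is the ratio of the $y$-coordinates of a basis of $\Lambda$. Write $a_n$ for the partial quotients of $\alpha$ and $p_n/q_n$ for its convergents. The slope is *well approximable* if $(a_n)$ is unbounded, and *badly approximable* otherwise.

A *two-point cover* is a connected translation cover $\pi:M\to T$ branched over two distinct points $0$ and $z=z(M)$. For these, $\operatorname{Rel}_t$ moves the singularities over $z$ horizontally at unit speed and fixes those over $0$. Every tremor of a cover of $T$, in the sense of [CSW], has the form above. Indeed, an invariant measure upstairs projects to a multiple of Lebesgue measure on $T$, so it has bounded density.

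### Previous results

Real Rel flows are mixing for the Masur–Veech measure [CW], and divergent trajectories exist in every genus $g\ge3$ [HW]. For tremors, the best results I know are due to Ospina.

* [O1, Theorem 1.1]: if $M\in\mathcal H(1,1)$ is a **non-minimal double cover** of $T$ and $f$ is nonconstant, then $\operatorname{trem}_fM$ is recurrent if and only if $\alpha$ is well approximable. This gives trajectories that are neither recurrent nor divergent. They have horizontal saddle connections and exist only on a half-line.
* [O2, Theorem 1.1 and Proposition 6.1] give a nearly complete description of the orbit closures for **double covers**, as sets of tremors. [O2, Theorem 1.2] proves equidistribution on a modular fiber for genus two covers of any degree. Equidistribution does not decide recurrence, because the trajectory can lie outside the support of the limit measure.

Horocycle orbit closures of non-integer dimension were constructed in [CSW]. I know of no earlier proof that real Rel orbit closures can have non-integer dimension.

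### New results

**Theorem A.** *Let $M$ be a two-point cover of $T$, of any degree and genus, horizontally minimal or not. Let $f\in\operatorname{Inv}(M)$ be nonconstant, and suppose the trajectory of $N=\operatorname{trem}_fM$ is defined for all $t\ge0$. Then $N$ is not divergent, and $N$ is recurrent if and only if $\alpha$ is well approximable.*

*Consequently, every stratum with at least two zeros contains real Rel trajectories that are neither recurrent nor divergent.*

**Theorem B.** *Suppose in addition that $M\in\mathcal H(1,1)$. Then*
$$\dim_H\overline{\{\operatorname{Rel}_tN:t\ge0\}}=2+\delta(\alpha),\qquad 
\delta(\alpha)=\liminf_{n\to\infty}\frac{\sum_{j=1}^n\log(1+a_j/j)}{\log q_n}.$$
*Every number in $[2,3]$ is therefore the Hausdorff dimension of a real Rel orbit closure in $\mathcal H(1,1)$.*

For the last assertion, glue $T$ to $u_1T$ along a horizontal slit. If $a_j=\lceil j^\gamma\rceil$ with $\gamma\ge1$, the dimension is $3-1/\gamma$. If $a_j=2^j$, it is $3$. For example, $\alpha=[0;1,4,9,16,\dots]$ gives dimension $5/2$. A change of basis of $\Lambda$ only shifts the tail of $(a_j)$ and does not change $\delta(\alpha)$.

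The non-recurrence half of Theorem A extends beyond torus covers. Put $g_L=\operatorname{diag}(1/L,L)$.

**Theorem C.** *Fix any real Rel flow on any stratum, and a closed Rel-invariant set $\mathcal L$. Let $M\in\mathcal L$ have no horizontal cylinder. Suppose that $\operatorname{Rel}_tM$ is defined for $t\ge0$ and that $\{g_t\operatorname{Rel}_tM:t\ge1\}$ is relatively compact. If $f\in\operatorname{Inv}_0(M)$ and $\operatorname{trem}_fM\notin\mathcal L$, then $\operatorname{trem}_fM$ is not recurrent.*

*In particular, let $T_1\#T_2\in\mathcal H(1,1)$ be an eigenform of nonsquare discriminant, glued along a horizontal slit, where $T_1$ has badly approximable slope. Then $u_{s_1}T_1\#u_{s_2}T_2$ is not recurrent whenever $s_1\ne s_2$.*

Finally, the number of branch points in Theorem A cannot be increased.

**Theorem D.** *There are a real Rel flow on $\mathcal H(1^6)$ and a tremor $N$ of a cover of $T$ branched over three points, with $\alpha$ well approximable, such that:*

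* *$N$ has no horizontal saddle connection, so its trajectory is defined for all $t\in\mathbb R$;*
* *in each time direction, the trajectory is neither recurrent nor divergent.*

I do not prove a converse to Theorem C for nonsquare discriminants, or a dimension formula in higher genus.

## 2. An obstruction to recurrence

Singularities are labelled, and a real Rel flow is specified by their horizontal velocities. We write $M_t=\operatorname{Rel}_tM$. The flow is continuous on its domain, which is open [BSW]. Rel-invariance means invariance wherever the flow is defined.

Surfaces of fixed area in a stratum form a relatively compact set exactly when their saddle connection lengths are bounded below. All $L^p$ norms use area measure. Invariant functions are represented by functions that are constant on horizontal leaves.

We use the following standard facts; see [CSW, §§4–6] for the first three.

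**(T1)** The identity $M\to\operatorname{trem}_fM$ is locally $(x,y)\mapsto(x+\int^yf,\,y)$. It is $(1+\|f\|_\infty)$-bi-Lipschitz and preserves area and the horizontal flow. It therefore identifies the spaces $\operatorname{Inv}$, and $\operatorname{trem}_h\operatorname{trem}_f=\operatorname{trem}_{f+h}$.

**(T2)** Real Rel cuts and reglues along horizontal segments. So $f\in\operatorname{Inv}(M)$ determines $f_t\in\operatorname{Inv}(M_t)$ with the same distribution, and
$$\operatorname{Rel}_t\operatorname{trem}_fM=\operatorname{trem}_{f_t}M_t.$$
One side is defined exactly when the other is. Since $u_s$ commutes with Rel, we may always subtract the mean from $f$.

**(T3)** If $X_j\to X$, there are piecewise affine comparison maps $\phi_j:X\to X_j$ whose derivatives tend uniformly to the identity. Let $f_j\in\operatorname{Inv}(X_j)$ be uniformly bounded. Along a subsequence, $f_j\circ\phi_j$ converges weakly in $L^2$. Its limit $f$ is invariant, and $\operatorname{trem}_{f_j}X_j\to\operatorname{trem}_fX$.

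Indeed, the local primitives of $\phi_j^*(f_j\,dy)$ are uniformly Lipschitz and converge uniformly to primitives of $f\,dy$. So $f\,dy$ is closed and the relative cohomology classes converge. The conclusion is then the continuity of the tremor map in the surface and the class.

**(T4)** If $M$ has no horizontal cylinder, then $f\mapsto[f\,dy]\in H^1(M;\mathbb R)$ is injective on $\operatorname{Inv}(M)$ [K]. Indeed, a global primitive is continuous and constant on each of the finitely many minimal components, hence constant. In particular, $\operatorname{Inv}(M)$ is finite-dimensional.

Let $V_s$ be the vertical flow, and put
$$\operatorname{osc}_X(f,r)=\sup_{|s|\le r}\|f\circ V_s-f\|_{L^1(X)}.$$
This tends to $0$ as $r\to0$, and $\operatorname{osc}_{g_LX}(f,1)=\operatorname{osc}_X(f,1/L)$. The next lemma is a version of Masur's criterion [Ma].

**Lemma 2.1.** *Let $f_j\in\operatorname{Inv}(X_j)$ be uniformly bounded, with $\operatorname{osc}_{X_j}(f_j,1)\to0$.*

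*(a) Let $Y$ be a connected open translation surface of finite area without singularities. Let $\phi_j$ embed $Y$ in the regular part of $X_j$, with derivatives tending uniformly to the identity. Then $\|f_j\circ\phi_j-c_j\|_1\to0$ for some constants $c_j$.*

*(b) If $\{X_j\}$ is relatively compact in a stratum and the $f_j$ have mean zero, then $\|f_j\|_1\to0$.*

*Proof.* On an embedded axis-parallel square $Q$ of side $r\le1$, the function $f_j$ depends only on $y$. If $c$ is its average on $Q$, then
$$\int_Q|f_j-c|\le\frac1r\int_{-r}^r\|f_j\circ V_s-f_j\|_1\,ds\le2\operatorname{osc}_{X_j}(f_j,1).$$
Each point of $Y$ has a neighbourhood that $\phi_j$ maps into such a square for all large $j$. The constants attached to overlapping neighbourhoods differ by $o(1)$. Connectedness gives (a) on compact subsets of $Y$, and boundedness gives it on $Y$.

For (b), pass to a subsequence with $X_j\to X$ and apply (a) to the regular part of $X$. ∎

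**Lemma 2.2.** *In (T3), suppose also that $\|f_j\|_2\to\|f\|_2$. Then $\operatorname{osc}_{X_j}(f_j,r_j)\to0$ whenever $r_j\to0$.*

*Proof.* The convergence $f_j\circ\phi_j\to f$ is now strong. Choose a Lipschitz function $k$ with $\|f-k\|_1<\varepsilon$. The functions $k\circ\phi_j^{-1}$ are uniformly Lipschitz, so $\limsup\operatorname{osc}_{X_j}(f_j,r_j)\le2\varepsilon$. ∎

**Proposition 2.3.** *Let $\mathcal L$ be closed and Rel-invariant, and let $M\in\mathcal L$ have no horizontal cylinder. Let $f\in\operatorname{Inv}_0(M)$ and $N=\operatorname{trem}_fM$. Choose $h$ of least $L^2$ norm in*
$$\mathcal S=\{k\in\operatorname{Inv}_0(N):\operatorname{trem}_{-k}N\in\mathcal L\}.$$
*If $N_{t_j}\to N$ and $r_j\to0$, then $\operatorname{osc}_{M_{t_j}}(h_{t_j},r_j)\to0$.*

*Proof.* The set $\mathcal S$ contains $f$ and is closed in a finite-dimensional space, so $h$ exists. It suffices to prove the conclusion along a subsequence of any given subsequence.

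By (T3), applied to $N_{t_j}\to N$, we may assume that $h_{t_j}$ converges weakly to some $h'\in\operatorname{Inv}_0(N)$. Then
$$\operatorname{trem}_{-h'}N=\lim_j\operatorname{Rel}_{t_j}\operatorname{trem}_{-h}N\in\mathcal L.$$
Minimality gives $\|h'\|_2\ge\|h\|_2=\|h_{t_j}\|_2$, and weak convergence gives the reverse inequality. By Lemma 2.2, $\operatorname{osc}_{N_{t_j}}(h_{t_j},r_j)\to0$.

Take a point of $M_{t_j}$ at distance more than $(2+\|f\|_\infty)r_j$ from the singularities. For $|s|\le r_j$, its images under the time-$s$ vertical flows of $M_{t_j}$ and $N_{t_j}$ lie on one horizontal leaf. So the two oscillations differ by $O(r_j^2)$. ∎

**Remark 2.4.** Suppose $M$ is any translation cover of $T$. Let $\mathcal L$ consist of the surfaces in its stratum whose absolute periods lie in $\Lambda$. If $\operatorname{trem}_kM\in\mathcal L$, then $(\int_\gamma k\,dy,0)\in\Lambda$ for every closed curve $\gamma$. All these integrals therefore vanish, and $k=0$ by (T4). Thus $\mathcal S=\{f\}$, and Proposition 2.3 holds with $h=f$.

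### Proof of Theorem C

Since $N=\operatorname{trem}_fM\notin\mathcal L$, the function $h$ in Proposition 2.3 is nonzero. Suppose $N_{t_j}\to N$ with $t_j\to\infty$, and take $r_j=1/t_j$. Lemma 2.1(b), applied to $g_{t_j}M_{t_j}$, gives $\|h\|_1=0$. This is a contradiction.

For the second assertion, let $\mathcal L$ be the eigenform locus of the given discriminant. It is closed and invariant under Rel and $u_s$ [Mc, BSW]. Each of its surfaces has an endomorphism $A$ of integral first homology, self-adjoint for the intersection form, with $\operatorname{hol}\circ A=\lambda\operatorname{hol}$ for an irrational real number $\lambda$.

Write $M=T_1\#T_2$ and $T_i=\mathbb R^2/\Lambda_i$. The diagonal block of $A$ on $H_1(T_1)$ is self-adjoint on a symplectic plane, so it is an integer scalar $k$. Hence
$$(\lambda-k)\Lambda_1\subset\Lambda_2.$$

Suppose $u_{s_1}T_1\#u_{s_2}T_2$ were also in $\mathcal L$. The same argument would show that $c\,u_{s_1-s_2}$ preserves $\mathbb Q\Lambda_1$ for some real $c\ne0$. Its trace $2c$ would be rational. Its only eigenline, the horizontal line, would then be rational for $\Lambda_1$, which is impossible.

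Bad approximability means that $\{g_tT_1:t\ge1\}$ is relatively compact. The inclusion above gives the same for $T_2$. Every limit torus also has bounded forward $g_t$-orbit, so it has no horizontal closed geodesic, and horizontal slits embed in it.

Orient Rel so that it lengthens the slit; in the other direction the trajectory ends in finite time. Then $g_tM_t=g_tT_1\#g_tT_2$, with slit length tending to $1$. These surfaces form a relatively compact set, so the first assertion applies. ∎

## 3. Two-point covers

An upper triangular matrix with positive diagonal maps tremors to tremors, changes Rel time linearly, and acts linearly on periods. We may therefore assume
$$\Lambda=\{(q,q\alpha-p):p,q\in\mathbb Z\},\qquad 0<\alpha<1.$$

Put $\theta_n=q_n\alpha-p_n$ and $v_n=(q_n,\theta_n)$. The vectors $v_{n-1},v_n$ form a basis of $\Lambda$, and
$$\frac1{2q_{n+1}}<|\theta_n|<\frac1{q_{n+1}},\qquad a_{n+1}q_n\le q_{n+1}\le2a_{n+1}q_n,\qquad q_{n+2}\ge2q_n.$$

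Define $|(x,y)|_n=|x|/q_n+q_n|y|$. For $z\in T$, let $\langle z\rangle_n$ be the least value of $|\cdot|_n$ on lifts of $z$. We have $|\det(w,v_k)|\le|w|_n$ for $k=n-1,n$. Since determinants of lattice vectors are integers, this has two consequences.

**(L1)** Every nonzero $w\in\Lambda$ has $|w|_n\ge1$. So the tori $g_{q_n}T$ form a relatively compact set, and $\langle(x,0)\rangle_n=|x|/q_n$ for $|x|\le q_n/2$.

**(L2)** Suppose $w=(x,y)$ and $w'=(x',y')$ lift the same point, with $|w|_n<1/2$ and $|w'|_{n+1}<1/2$. Then $w'-w=bv_n$ for an integer $b$, and
$$|b|/a_{n+1}\le2\bigl(|x|/q_n+|x'|/q_{n+1}\bigr).$$

### 3.1. Transport

Fix a connected component $\mathcal F$ of the space of isomorphism classes of two-point covers of degree $d$, with labelled singularities. The map $z:\mathcal F\to T^*=T\setminus\{0\}$ is a finite covering. It makes $\mathcal F$ a punctured translation surface whose horizontal flow is Rel. The natural map from $\mathcal F$ to the stratum is an affine immersion in period coordinates.

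Moving the branch point along a polygonal path $\gamma\subset T^*$ transports a cover $M$ to a cover $M^\gamma$. Over each point of $T^*\setminus\gamma$, the fibres vary continuously during the motion. This gives an area-preserving isomorphism $\Phi_\gamma$ between the parts of $M$ and $M^\gamma$ over $T^*\setminus\gamma$.

We use $\Phi_\gamma$ to transport functions. Transport respects concatenation and reversal of paths. Along horizontal paths it is the map $f\mapsto f_t$.

Suppose $\gamma,\gamma'$ lift to paths with the same endpoints in a compact convex set $\Delta\subset\mathbb R^2\setminus\Lambda$. The family of covers parametrized by $\Delta$ identifies $M^\gamma$ with $M^{\gamma'}$. Over a point of $T^*$ outside the image of $\Delta$, the fibres of this family form a covering space of $\Delta$. That covering is trivial, so $\Phi_\gamma=\Phi_{\gamma'}$ over the point. Hence
$$\|\Phi_\gamma f-\Phi_{\gamma'}f\|_1\le2d\,\|f\|_\infty\operatorname{area}(\Delta).\tag{1}$$

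A *pair* is $P=(M,f)$ with $M\in\mathcal F$ and $f\in\operatorname{Inv}_0(M)$. It is *nonzero* if $f\neq0$. We write $P_t=(M_t,f_t)$, $sP=(M,sf)$ and $\operatorname{trem}P=\operatorname{trem}_fM$.

Call $(M',f')$ a *$(y,\varepsilon)$-neighbour* of $(M,f)$ if vertical transport by $y$, followed by an isomorphism of covers, takes $M$ to $M'$ and takes $f$ to within $\varepsilon$ of $f'$ in $L^1$. Both parameters add under composition. Let $\rho(P,P')\in[0,\infty]$ be the infimum of $|y|+\varepsilon$. It is symmetric and satisfies the triangle inequality.

For vertical transports $\Phi_j$ of a fixed cover by amounts tending to $0$, the comparison maps satisfy $\phi_j^{-1}\Phi_j\to\mathrm{id}$ almost everywhere. So $\Phi_j$ may replace $\phi_j$ in (T3). In particular, for pairs with uniformly bounded functions,
$$\rho(P_j,P)\to0\quad\Longrightarrow\quad\operatorname{trem}(sP_j)\to\operatorname{trem}(sP)\quad\text{for every }s\in\mathbb R.\tag{2}$$

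### 3.2. Nonergodic covers are approximated by slits

**Lemma 3.1.** *Let $(M_j,f_j)$ be pairs with $\sup\|f_j\|_\infty<\infty$ and $\inf\|f_j\|_1>0$. If $\operatorname{osc}_{M_j}(f_j,1/q_{n_j})\to0$, then $\langle z(M_j)\rangle_{n_j}\to0$.*

*Moreover, a connected cover of $T$ branched only over $0$ has $\operatorname{Inv}_0=0$.*

*Proof.* Saddle connections of $M_j$ have holonomy in $\Lambda\setminus\{0\}$ or in $\pm z(M_j)+\Lambda$. If $\langle z(M_j)\rangle_{n_j}$ is bounded below along a subsequence, then by (L1) the surfaces $g_{q_{n_j}}M_j$ are relatively compact along it. This contradicts Lemma 2.1(b).

For a cover $X$ branched only over $0$, all saddle connections have holonomy in $\Lambda\setminus\{0\}$. Apply Lemma 2.1(b) to $g_{q_n}X$. ∎

Consequently, for a nonzero pair, the trajectory in the stratum cannot continue to a time at which $z+(t,0)=0$. It stays in $\mathcal F$ for as long as it is defined.

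For double and cyclic covers, the summability in the next lemma is known from [CE] and [GP], following Veech [V]. We need it for arbitrary covers.

**Lemma 3.2.** *Let $(M,f)$ be a nonzero pair.*

*(a) The point $z$ has lifts $z_n=(x_n,y_n)$ with $|z_n|_n\to0$.*

*(b) Let $\sigma_n\subset T$ be the image of the segment $[0,z_n]$. Let $h_n$ be obtained by averaging $f$ on each component of $M\setminus\pi^{-1}\sigma_n$. Then $\|f-h_n\|_1\to0$.*

*(c) For large $n$ we have $z_{n+1}-z_n=b_nv_n$ with $b_n\in\mathbb Z$, and $\sum|b_n|/a_{n+1}<\infty$.*

*Proof.* Part (a) follows from Lemma 3.1. For the other parts we work on the cover $g_{q_n}M\to g_{q_n}T$, where $\sigma_n$ has length $\varepsilon_n\to0$.

(b) Given any subsequence, pass to a further one with $g_{q_n}T=G_nT_\infty$ for linear maps $G_n\to I$. Let $B\subset T_\infty$ be a closed disc of small radius $r$ about $0$. For large $n$, the slit lies in the interior of $G_nB$.

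There are finitely many degree-$d$ coverings of $T_\infty\setminus B$. So we may assume that the part of $g_{q_n}M$ over the complement of $G_nB$ is $G_nY$ for a fixed covering $Y$. By Lemma 2.1(a), $f$ is asymptotically constant on each component of $G_nY$.

The complement of the disc includes into the complement of the slit as a homotopy equivalence. Hence each component of $M\setminus\pi^{-1}\sigma_n$ contains exactly one component of $G_nY$. It follows that $\limsup\|f-h_n\|_1=O(r^2)$ along the subsequence. Since $r$ and the original subsequence were arbitrary, (b) follows.

(c) By (L2), it suffices to prove $\sum|x_n|/q_n<\infty$. Consider a large $n$ with $x_n\ne0$.

The complement of $\pi^{-1}\sigma_n$ has at most $d$ components, and their adjacency graph is connected. Also $h_n$ has mean zero and $\|h_n\|_1\to\|f\|_1>0$. So there is a lift $\tilde\sigma$ of the open slit such that the values $c^+,c^-$ of $h_n$ above and below it satisfy $|c^+-c^-|\ge c_0$. Here $c_0>0$ is independent of $n$.

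Let $\xi\in\tilde\sigma$. Flow the segment $\{V_s\xi:\varepsilon_n<s<1/10\}$ horizontally for time $1/10$. By (L1), it sweeps out an embedded rectangle that misses $\pi^{-1}\sigma_n$ and on which $h_n=c^+$. The same holds below the slit with $c^-$. Horizontal invariance of $f$ gives, uniformly in $\xi$,
$$\int_0^{1/10}|f(V_{\pm s}\xi)-c^\pm|\,ds\le2\|f\|_\infty\varepsilon_n+10\|f-h_n\|_1=o(1).$$

Define
$$W_rf=\frac1r\int_0^r(f\circ V_s-f\circ V_{-s})\,ds.$$
For $r=1/20$ and $|u|\le r/2$, we obtain
$$W_rf(V_u\xi)=(1-|u|/r)(c^+-c^-)+o(1).$$
These points $V_u\xi$ fill a parallelogram of area $r|x_n|/q_n$. Returning to the original surface $M$, we conclude that
$$|x_n|/q_n\le C\,\|W_{1/(20q_n)}f\|_{L^2(M)}^2.$$

Apply the spectral theorem to the vertical flow on $L^2(M)$. The operator $W_r$ has multiplier $2i(1-\cos r\lambda)/(r\lambda)$, whose modulus is at most $\min(|r\lambda|,4/|r\lambda|)$. Since $q_{n+2}\ge2q_n$, the sum of the squared moduli over $r=1/(20q_n)$ is bounded uniformly in $\lambda$. Therefore
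$$\sum_n\|W_{1/(20q_n)}f\|_2^2\le C\|f\|_2^2.\qquad∎$$

### 3.3. Rays

A *positive ray* is a family of nonzero pairs $R_x$, $x>0$, lying over $(x,0)$ and related by horizontal transport. A *negative ray* is defined in the same way for $x<0$.

**Lemma 3.3 (shadowing).** *Let $P=(M,f)$ be a nonzero pair, with lifts $z_n=(x_n,y_n)$ as above. Every infinite set of indices has an infinite subset $\mathcal N$ for which there is a ray $R$ with the following properties. For $n\in\mathcal N$, the number $x_n$ has the sign of $R$. As $n\to\infty$ in $\mathcal N$,*
$$\rho(P_{x-x_n},R_x)\to0,$$
*uniformly over all $x$ of that sign with $|x|\le q_n/2$.*

*Proof.* Since $z\ne0$ and $y_n\to0$, we have $x_n\ne0$ for large $n$. Pass to a subsequence on which its sign is constant.

For $x$ as in the statement, consider the rectangle with corners $z_n$, $(x_n,0)$, $(x,0)$, $(x,y_n)$. For large $n$ its points satisfy $0<|w|_n<1$, so it misses $\Lambda$. Its area is at most $q_n|y_n|\to0$.

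Let $\Phi_n:M\to S^n$ be the vertical transport from $z_n$ to $(x_n,0)$. The triangle with vertices $0,(x_n,0),z_n$ embeds in $T$, and its area tends to $0$. Over its complement, $\Phi_nh_n$ is locally constant.

The complement of the triangle includes into the complement of its horizontal side as a homotopy equivalence. So this locally constant function extends to a function $k_n$ on $S^n$ that is locally constant over the complement of the horizontal side. Then
$$k_n\in\operatorname{Inv}(S^n),\qquad\|k_n\|_\infty\le\|f\|_\infty,\qquad\|k_n-\Phi_nf\|_1\to0.$$

Transport $(S^n,k_n)$ horizontally until it lies over $(1,0)$ or $(-1,0)$, according to the sign. There are finitely many covers over that point, and each has finite-dimensional $\operatorname{Inv}$. Along a subsequence the cover is fixed and the functions converge in $L^1$. The limit has mean zero and norm $\|f\|_1$, so it defines a ray $R$.

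Horizontal transport is an $L^1$ isometry. Applying (1) to the two routes around the rectangle from $z_n$ to $(x,0)$ now proves the lemma. ∎

The next lemma generalizes the return times $2q_n$ used in [O1].

**Lemma 3.4 (twisting).** *There is an integer $m=m(\mathcal F)\ge1$ with the following property. Let $R$ be a positive ray whose functions are bounded by $K$. If $x>0$ and $x+mq_n\le q_{n+1}$, then $R_{x+mq_n}$ is a $(-m\theta_n,\ dm^2K/a_{n+1})$-neighbour of $R_x$.*

*Proof.* Let $k=(\deg(\mathcal F\to T^*))!$ and $m=k\cdot d!$. Consider the triangle with vertices
$$(x,0),\qquad(x,0)+mv_n,\qquad(x+mq_n,0).$$
On it, $\det(\cdot,v_n)$ lies between $x\theta_n$ and $(x+mq_n)\theta_n$, so it is never an integer. The triangle therefore misses $\Lambda$. Its area is at most $m^2/(2a_{n+1})$.

Let $c\subset T^*$ be the simple closed geodesic through $(x,0)$ with holonomy $v_n$. The loop $c^k$ lifts to a closed loop in $\mathcal F$. After identifying its initial and final covers, $\Phi_{c^k}$ is an automorphism of a degree-$d$ covering of the connected space $T^*\setminus c$.

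Such an automorphism is determined by a permutation of one fibre, so its order divides $d!$. Thus transport along $c^m$ returns both the cover and the function to themselves. Now apply (1) to the triangle. ∎

Iterating this lemma gives a form of the Veech and Masur–Smillie construction [V, MS].

**Lemma 3.5.** *Let $R$ be a positive ray, and let $B_j\ge0$ be integers with $\sum B_j/a_j<\infty$. Fix $n_0$ sufficiently large. For integers $0\le b_j\le B_j$, $j>n_0$, put*
$$\ell_n=1+m\sum_{n_0<j\le n}b_jq_{j-1},\qquad y(b)=-m\sum_{j>n_0}b_j\theta_{j-1}.$$
*Then $R_{\ell_n}$ converges in $\rho$ to a nonzero pair $P^b$ over $(1,y(b))$, and $|y(b)|\le1/q_{n_0}$. If $b,b'$ first differ at index $n$, then*
$$|y(b)-y(b')|\ge\frac{|b_n-b'_n|}{4q_n}.\tag{3}$$

*Proof.* Choose $n_0$ so that $m\sum_{j>n_0}B_j/a_j\le1/4$ and $q_{n_0}\ge2$. Require also that the disc of radius $2/q_{n_0}$ about $(1,0)$ misses $\Lambda$. For $n\ge n_0$ we then have
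$$\ell_n\le1+q_n/4\le q_n,\qquad m\sum_{j>n}B_j|\theta_{j-1}|\le\frac1{4q_n}.$$
The second estimate bounds $y(b)$. Together with $|\theta_{n-1}|>1/(2q_n)$, it also gives (3).

By $b_j$ applications of Lemma 3.4, $R_{\ell_j}$ is a $(-mb_j\theta_{j-1},\,Cb_j/a_j)$-neighbour of $R_{\ell_{j-1}}$. Transported vertically to the cover over $(1,y(b))$, the functions of these pairs form a Cauchy sequence in $L^1$. The limit has the same nonzero norm and has mean zero. It is invariant by (T3). ∎

## 4. Proof of Theorem A

We may assume that $f$ has mean zero. Put $P=(M,f)$.

**Non-divergence.** The set $\{z:\langle z\rangle_n<\varepsilon\}$ has area at most $2\varepsilon^2$. By Lemma 3.2(a) and Fatou's lemma, almost every $M'\in\mathcal F$ has $\operatorname{Inv}_0(M')=0$.

The completion of $\mathcal F$ is a connected cover of $T$ branched at most over $0$. It has no horizontal saddle connection, so every infinite forward horizontal trajectory is dense. Given $M'$ with $\operatorname{Inv}_0(M')=0$, choose $t_j\to\infty$ with $M_{t_j}\to M'$. By (T3), $N_{t_j}\to M'$. Thus
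$$\text{the forward trajectory of }N\text{ accumulates at every point of }\mathcal F.\tag{4}$$
In genus two, (4) also follows from [O2, Theorem 1.2].

**Badly approximable slope.** Suppose $N_{t_j}\to N$ with $t_j\to\infty$. Let $n_j$ be the least index with $q_{n_j}\ge2t_j$. Since $q_n/q_{n-1}$ is bounded, (L1) shows that $\langle(t_j,0)\rangle_{n_j}=t_j/q_{n_j}$ is bounded below.

On the other hand, Remark 2.4 and Lemma 3.1 give $\langle z+(t_j,0)\rangle_{n_j}\to0$. Lemma 3.2(a) gives $\langle z\rangle_{n_j}\to0$. This contradicts the triangle inequality.

**Well approximable slope.** Apply Lemma 3.3 to a set of indices along which $a_n\to\infty$. All indices below belong to $\mathcal N$.

Suppose $R$ is positive. Put $t_n=mq_{n-1}$, so that $x_n+t_n=o(q_n)$. Lemmas 3.3 and 3.4 give
$$\rho(P_{t_n},P)\le\rho(P_{t_n},R_{x_n+t_n})+\rho(R_{x_n+t_n},R_{x_n})+\rho(R_{x_n},P)\to0.$$

Suppose $R$ is negative. Then $y_n\ne0$, since otherwise the branch points would collide at the positive time $-x_n$. The lifts of $z$ form a discrete set and $y_n\to0$, so $x_n\to-\infty$. For fixed $k$, the times $x_k-x_n$ tend to $+\infty$, and Lemma 3.3 gives
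$$\limsup_n\rho(P_{x_k-x_n},P)\le\rho(R_{x_k},P).$$
The right side tends to $0$ as $k\to\infty$.

In both cases, (2) shows that $N$ is recurrent.

**Examples in every stratum.** Given $\mathcal H(r_1,\dots,r_k)$ with $k\ge2$, take a surface in $\mathcal H(r_1-1,r_2-1,r_3,\dots,r_k)$ with a saddle connection from the first distinguished point to the second. Points of order zero are marked points. Such a surface is obtained by breaking up a zero [KZ] or by marking a point.

Perturb it to have rational periods, so that it covers a torus $T$ with all distinguished points over $0$. Move the second point slightly, so that the saddle connection has badly approximable slope. Rotate to make the saddle connection horizontal, and glue in a slit copy of $T$ along it.

The result is a two-point cover in $\mathcal H(r_1,\dots,r_k)$. The indicator of the added torus is a nonconstant invariant function. The forward trajectory is defined for all time, because $z=(\ell,0)$ with $\ell>0$. The first part of the theorem applies. ∎

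## 5. Proof of Theorem B

Again assume that $f$ has mean zero. Let $Z$ be the forward orbit closure, and put
$$\Pi_n=\prod_{j\le n}(1+a_j/j).$$
The marked stratum is covered by countably many period charts, so dimensions may be computed from periods of marked surfaces.

For a pair $(M,f)$, write $\beta=[f\,dy]\in H^1(M,\Sigma;\mathbb R)$, where $\Sigma$ is the set of zeros. Write $\bar\beta$ for its absolute class. It lies in the symplectic complement $H_0$ of $[dx],[dy]$.

In genus two, $H_0$ is a symplectic plane, and it is locally constant along $\mathcal F$. Since $f\,dy\wedge f'dy=0$, fact (T4) gives
$$\dim\operatorname{Inv}_0(M)\le1.\tag{5}$$

### 5.1. Upper bound

Apply (T3) to the functions $-f_{t_j}$ on a convergent sequence $N_{t_j}$. It shows that every point of $Z$ is a mean-zero tremor of a limit of surfaces $M_{t_j}$. Such a limit either lies in $\mathcal F$ or is one of finitely many covers branched only over $0$. In the latter case the tremor is trivial, by Lemma 3.1. Since $\mathcal F$ has dimension two, it suffices to bound the dimension of the set of tremors of nonzero pairs.

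Fix a small closed square $Q\subset\mathcal F$, identified with a square in $\mathbb R^2\setminus\Lambda$. Denote its covers by $M(w)$, $w\in Q$, and identify their relative cohomology groups with one normed space. The periods of a tremor are an affine function of $(w,\beta)$.

For $K\in\mathbb N$, let $E_K$ be the bounded set of all $(w,\beta)$ that come from pairs with $\|f\|_\infty\le K$ and $|\bar\beta|\ge1/K$. By countable stability of dimension, it suffices to bound $\dim_HE_K$. Constants below may depend on $Q$ and $K$.

**Lemma 5.1.** *Let $r=1/q_n$ with $n$ large. If $(w,\beta),(w',\beta')\in E_K$ and $|w-w'|\le r$, then $\operatorname{dist}(\beta',\mathbb R\beta)\le Cr$.*

*Proof.* Let $f,f'$ be the corresponding functions. Let $B\subset T^*$ be the disc of radius $10r$ about $w$. Push $w$ to $w'$ by a diffeomorphism that is supported in $B$, is a translation near $w$, and has derivative bounded by $2$. It lifts to a map $\psi:M(w)\to M(w')$ inducing our identification of cohomology.

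*Absolute periods.* The bounded closed forms $f\,dy$ and $\psi^*(f'dy)$ have zero wedge product outside $\pi^{-1}B$. So the intersection number of $\bar\beta$ and $\bar\beta'$ is $O(r^2)$. Since $H_0$ is a plane and $|\bar\beta|\ge1/K$, there is $s=O(1)$ such that $\kappa=\beta'-s\beta$ satisfies
$$|\bar\kappa|=O(r^2).$$

*The relative period.* Consider the graph in $T$ formed by the closed geodesics through $0$ with holonomies $v_{n-1},v_n$, together with a segment from $0$ to $w$ in their fundamental parallelogram. If $w$ lies on one of the geodesics, subdivide that geodesic instead.

The complement of this graph is a disc without branch points. So its preimage in $M(w)$ is connected. The two zeros are therefore joined by a path $\gamma$ consisting of at most $3d$ segments, each with holonomy of $|\cdot|_n$-norm at most $4$. The path has length $O(1/r)$ and total vertical variation $O(r)$.

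The lifts of $B$ to the plane have bounded $|\cdot|_n$-diameter, and by (L1) their centres are $1$-separated in that norm. So $\gamma$ meets $\pi^{-1}B$ in $O(1)$ segments, of total length $O(r)$. Hence $\psi\gamma$ also has vertical variation $O(r)$. It follows that $\beta(\gamma)$, $\beta'(\gamma)$ and $\kappa(\gamma)$ are all $O(r)$.

Let $\gamma_0$ be a fixed path between the zeros, oriented like $\gamma$. The absolute class $\gamma-\gamma_0$ has norm $O(1/r)$, so
$$\kappa(\gamma_0)=\kappa(\gamma)-\bar\kappa(\gamma-\gamma_0)=O(r).$$
Absolute homology and $\gamma_0$ span relative homology. Thus $|\kappa|=O(r)$. ∎

Fix $\varepsilon>0$. By Lemma 3.2, $E_K$ is a countable union of sets $E$ of the following kind. There are fixed $n_0$ and $v\in\Lambda$ such that, for every $(w,\beta)\in E$, the lifts of $w$ satisfy
$$z_{n_0}=w+v,\qquad |y_n|\le\frac1{q_n}\ \text{ and }\ z_{n+1}-z_n=b_nv_n\ \ (n\ge n_0),\qquad\sum_{n\ge n_0}\frac{|b_n|}{a_{n+1}}\le\varepsilon.$$

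The string $(b_{n_0},\dots,b_{n-1})$ determines the $y$-coordinate of $w$ to within $1/q_n$. Using $\sum_{b\in\mathbb Z}e^{-u|b|}\le1+2/u$, the number of possible strings is at most
$$e^{2\varepsilon n}\prod_{j=1}^n\sum_{b\in\mathbb Z}e^{-2n|b|/a_j}\le e^{2\varepsilon n}\prod_{j=1}^n(1+a_j/n)\le Cq_n^{6\varepsilon}\Pi_n.$$
The last step uses $q_n\ge2^{(n-1)/2}$.

The projection of $E$ to $Q$ is therefore covered by $O(q_n^{1+6\varepsilon}\Pi_n)$ squares of diameter $1/q_n$. By Lemma 5.1, the part of $E$ over each square is covered by $O(q_n)$ sets of diameter $O(1/q_n)$. Letting $n\to\infty$ along a sequence realizing the lower limit gives
$$\dim_HE\le2+\delta(\alpha)+6\varepsilon.$$
The same bound holds for $E_K$. Since $\varepsilon$ was arbitrary, $\dim_HZ\le2+\delta(\alpha)$.

### 5.2. Lower bound

By (4), $\dim_HZ\ge2$. So assume $\delta(\alpha)>0$. Then $(a_j)$ is unbounded, and $N$ is recurrent by Theorem A. Hence $Z$ is the closure of the full trajectory of $N$, and it is Rel-invariant in both directions.

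By Lemma 3.3 and (2), there is a ray $R$ with $\operatorname{trem}R_x\in Z$ for all $x$. Rotation by $180^\circ$ preserves $\Lambda$ and exchanges positive and negative rays. So we may assume that $R$ is positive. Write $R_1=(S,h)$.

**Step 1: an interval of tremor sizes.** We claim that there is $s_0<1$ such that
$$\operatorname{trem}(sR_x)\in Z\qquad(s_0\le s\le1,\ x>0).\tag{6}$$

Let $n\to\infty$ along indices with $a_{n+1}\to\infty$, and put $J_n=\lfloor a_{n+1}/(4m)\rfloor$. For $0\le b\le J_n$, Lemma 3.4 identifies the cover of $R_{1+bmq_n}$ with the vertical transport of $S$ by $-bm\theta_n=O(1/q_n)$. Pulling the functions back to $S$ gives functions $k_{n,b}$ with the same distribution as $h$, such that
$$k_{n,0}=h,\qquad\|k_{n,b+1}-k_{n,b}\|_1\le C/a_{n+1}.$$

Put $s_{n,b}=\|h\|_2^{-2}\int_Sk_{n,b}\,h\in[-1,1]$. Suppose $s_{n,b(n)}\to s$ for some choice of $b(n)$. By (T3) and (5), $k_{n,b(n)}$ converges weakly to $sh$, and $\operatorname{trem}(sR_1)\in Z$.

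Pass to a subsequence with $s_{n,J_n}\to s_0$. If $s_0=1$, then Lemmas 2.2 and 3.1 give
$$\langle(1+J_nmq_n,0)\rangle_{n+1}\to0.$$
By (L1), however, this quantity tends to $1/4$. So $s_0<1$.

We have $s_{n,0}=1$ and $|s_{n,b+1}-s_{n,b}|=O(1/a_{n+1})$. Thus every $s\in[s_0,1]$ occurs as a limit. Rel-invariance of $Z$ gives (6).

**Step 2: a Cantor set of covers.** Fix $0<\eta<\delta(\alpha)/3$. Apply Lemma 3.5 with $B_j=\lfloor a_j/j^{1+\eta}\rfloor$, and let $\mathcal C$ be the set of all values $y(b)$. Put $\Pi'_n=\prod_{n_0<j\le n}(1+B_j)$.

For large $j$,
$$\log(1+B_j)\ge\log(1+a_j/j)-3\eta\log a_j-j^{-1/2}.$$
If $a_j\le\sqrt j$, this holds because the right side is nonpositive. Otherwise, use $1+B_j\ge(1+a_j/j)/(2j^\eta)$ and $2j^\eta\le a_j^{3\eta}$. Since $\sum_{j\le n}\log a_j\le\log q_n$ and $n=O(\log q_n)$, it follows that
$$\liminf_n\frac{\log\Pi'_n}{\log q_n}\ge\delta(\alpha)-3\eta.\tag{7}$$

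Let $\mu$ be the law of $y(b)$ when the digits are independent and uniform. Let $I$ be an interval with $1/(4q_{n+1})\le|I|<1/(4q_n)$, where $n>n_0$.

By (3), the points of $I\cap\mathcal C$ share all digits up to $b_n$, and they have at most $8|I|q_{n+1}$ values of $b_{n+1}$. Also $1+B_{n+1}\ge q_{n+1}/(2q_n(n+1)^{1+\eta})$. Hence
$$\mu(I)\le\frac{16(n+1)^{1+\eta}\,|I|\,q_n}{\Pi'_n}.$$

Note that $\delta(\alpha)\le1$, because $\log(1+a_j/j)\le\log a_j+1/j$. For $0<\tau<\delta(\alpha)-3\eta$, estimate (7) therefore gives
$$\mu(I)\le C|I|q_n^{1-\tau}\le C|I|^\tau.$$
By the mass distribution principle, the Hausdorff measure $\mathscr H^\tau(\mathcal C)$ is positive.

**Step 3: slicing.** By (2) and (6), $Z$ contains $\operatorname{Rel}_t\operatorname{trem}(sP^b)$ for all $b$, all $s\in[s_0,1]$, and all $t$ in a fixed small interval. Its periods are
$$\operatorname{hol}(S)+\bigl(t\nu+s\beta_b,\ y(b)\nu\bigr).$$
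Here $\nu$ is the Rel class, which vanishes on absolute homology, and $\beta_b$ is the class of $P^b$. By (T4), $\bar\beta_b\ne0$, so $\nu$ and $\beta_b$ are linearly independent.

Let $A$ be this set of periods. The coordinate $y$ is an affine function on $A$. Its fibre $A_y$ over each $y\in\mathcal C$ is a nondegenerate parallelogram. Eilenberg's inequality [F, 2.10.25] states that
$$\int^*\mathscr H^2(A_y)\,d\mathscr H^\tau(y)\le C\,\mathscr H^{2+\tau}(A).$$
The left side is positive, so $\dim_HZ\ge2+\tau$. Let $\tau\uparrow\delta(\alpha)-3\eta$ and then $\eta\downarrow0$. ∎

## 6. Proof of Theorem D

Let $a_n=n$ when $n$ is a perfect square, and $a_n=1$ otherwise. Then $\alpha$ is well approximable.

**Construction.** Two copies of $T$ glued along a horizontal slit, with the function equal to $\pm1$ on the two copies, form a positive ray. Apply Lemma 3.5 with $B_j=1$ for square $j$ and $B_j=0$ otherwise. This gives nonzero pairs over uncountably many points $(1,y)$.

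Choose two of them, $(M^1,f^1)$ and $(M^2,f^2)$, whose branch points $0,z^1,z^2$ lie on three different horizontal leaves of $T$. Each $f^i$ is odd under the deck involution, because its even part descends to an invariant function of mean zero on $T$.

Let $M$ be the normalized fibre product of $M^1$ and $M^2$. It is a connected $(\mathbb Z/2)^2$-cover with two simple zeros over each branch point, so $M\in\mathcal H(1^6)$. Give the zeros over $0,z^1,z^2$ the velocities $0$, $\lambda_1=1$ and $\lambda_2=\sqrt2$. Pull both functions back to $M$, and put $f=f^1+f^2$ and $N=\operatorname{trem}_fM$.

There are no horizontal saddle connections, so the trajectory exists for all time. The linear flow $(z^1+(t,0),\ z^2+(\sqrt2t,0))$ on $T\times T$ is recurrent in both directions. Along its return times the branch points stay separated, so $M_t$ stays in a compact set. By (T1), so does $N_t$. Thus the trajectory diverges in neither direction.

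**Non-recurrence.** Suppose $N_{t_j}\to N$ with $|t_j|\to\infty$. Averaging $f_t$ over the deck group of $M_t\to M^i_{\lambda_it}$ gives $f^i_{\lambda_it}$. This averaging contracts $L^1$ and commutes with the vertical flow.

Remark 2.4 and Lemma 3.1 therefore give $\langle z^i+(\lambda_it_j,0)\rangle_{n_j}\to0$ for every sequence $n_j\to\infty$. The same holds along every subsequence of $(t_j)$. Also $\langle z^i\rangle_n\to0$. Hence there is $n_0$ such that
$$\langle(\lambda_it_j,0)\rangle_n<1/4\qquad(j,n\ge n_0,\ i=1,2).$$

Fix $j\ge n_0$ and $i$. For $n\ge n_0$, let $w_n$ be the unique lift of $(\lambda_it_j,0)$ with $|w_n|_n<1/4$. For large $n$ it is $(\lambda_it_j,0)$ itself. By (L2), $w_n-w_{n-1}=bv_{n-1}$ with $|b|<a_n$, so $b=0$ unless $n$ is a square.

Taking horizontal coordinates, we obtain finite expansions
$$t_j=O(1)+\sum_kb_kq_{k^2-1},\qquad\sqrt2\,t_j=O(1)+\sum_kb'_kq_{k^2-1},\qquad|b_k|,|b'_k|<k^2.$$
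The errors are bounded by $q_{n_0}$.

Let $k$ be the largest index with $(b_k,b'_k)\ne(0,0)$. Since $|t_j|\to\infty$, this index tends to infinity with $j$. The inequality $|2b_k^2-b_k'^2|\ge1$ gives $|\sqrt2b_k-b'_k|\ge1/(3k^2)$. Comparing the two expansions yields
$$\frac{q_{k^2-1}}{3k^2}\le C\Bigl(1+\sum_{l<k}q_{l^2}\Bigr)\le Ck\,q_{(k-1)^2}.$$
But $q_{k^2-1}\ge2^{k-1}q_{(k-1)^2}$. This is a contradiction for large $j$. ∎
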